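# Slower Ramps Erase More Memory in the Strongly Disordered XXZ Spin Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong disorder lets an interacting spin chain remember its initial state, and numerical studies suggest that slow driving preserves this memory best. We study interaction ramps of duration $T$ in the random-field XXZ chain at large disorder $W$, with no assumption about its spectrum. For $W^7\le T\le e^{c\ln^2W}$, we prove that a given spin flips with probability between $cW^{-1}T^{0.15/\ln W}$ and $CW^{-1}T^{0.35/\ln W}$, uniformly over long chains. Without the ramp, this probability stays below $C/W$. Memory therefore survives superpolynomially long ramps, but slow ramps erase more of it than fast ones. In finite chains, the diagonal entropy has a sequence of peaks at $T\sim W^2,W^4,\dots$. For product initial states we also bound its density from below in the thermodynamic limit. The lower bounds rest on an exact product formula for exponentially many resonance amplitudes.

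## I. Introduction

An isolated system that obeys the eigenstate thermalization hypothesis forgets local details of its initial state. Many-body localization (MBL) is the proposed exception at strong disorder [3]. Published proofs of MBL rely on an assumption about level statistics or on special disorder distributions [4,5]. For ordinary random fields, slow dynamics has been established unconditionally. De Roeck *et al.* [6] reached times $\exp(c\ln^{2-\epsilon}W)$, and McDonough, Lemm and Lucas [7] reached $\exp(c\ln^2W)$ in one dimension. These theorems concern static Hamiltonians, and they bound relaxation only from above.

Driven chains are less well understood. Extending a calculation of Weinberg and Bukov [2], Kumari and Ashokan [1] simulated linear, quadratic and exponential interaction ramps for $L\le14$. They concluded that slow ramps leave localization largely intact, that faster ramps produce more entropy, and that ramp shape and system size matter little.

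Heuristic arguments point to a competing effect: a slower drive resolves more avoided crossings [8–11]. The closest earlier works are those of Abanin, De Roeck and Huveneers [9] and of Gopalakrishnan, Knap and Demler [10]. They estimated the density of Landau–Zener transitions by assuming local integrals of motion and a typical size for the matrix elements. The physical mechanism studied here is theirs. Related anti-adiabatic behavior has been discussed for nearly integrable systems [12], and a rigorous theory exists for a single particle [13].

Here we establish the effect in the microscopic model of Ref. [1].

- Theorem 1 bounds the loss of memory from both sides, uniformly in the system size.
- Theorem 2 shows that entropy production is not monotonic in the ramp speed, and that slow ramps can produce far more entropy than a sudden quench.
- Theorem 3 gives an entropy bound that survives the thermodynamic limit.

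To our knowledge, these are the first rigorous two-sided bounds on ramp-induced memory loss in this model.

Section II defines the model and the ramps. Section III introduces the observables and the tools. Section IV states and proves the results, and Sec. V discusses their limits.

## II. Theoretical Model and Formalism

We consider an open chain of $L\ge4$ spins,

$$H(\Delta)=\sum_{j=1}^L h_jS_j^z+\sum_{b=1}^{L-1}V_b,\qquad V_b=\tfrac12(S_b^+S_{b+1}^-+\mathrm{h.c.})+\Delta S_b^zS_{b+1}^z. \tag{1}$$

The fields $h_j$ are independent and uniform on $[-W,W]$. In the notation of Ref. [1], $J_{xy}=1$, $J_{zz}=\Delta$ and $h_0=W$. We label spin configurations by $\sigma\in\{0,1\}^L$ and write $Z_j=2S_j^z$.

### A. Driving Ramp Protocols

A ramp is $\Delta(t)=f(t/T)$, where $f:[0,1]\to[\frac12,1]$ is $C^2$ and nondecreasing. Its propagator is $U$. We call the ramp *regular* if $f(0)=\frac12$, $f(1)=1$, and $f'>0$ on $(0,1)$. The three protocols of Ref. [1] are regular:

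$$f(s)=\tfrac12(1+s),\qquad \tfrac12(1+s^2),\qquad 2^{s-1}.$$

At ramp rate $v$ their durations are $1/(2v)$, $(2v)^{-1/2}$ and $(\ln2)/v$.

Throughout, $c_0=10^{-6}$, the positive constants $c,C$ depend at most on $f$, and $W$ exceeds a threshold that depends only on $f$.

## III. Analytical Methods

### A. Flip Probability and Entropy Densities

We measure loss of memory by the probability that spin $j$ has flipped at the end of the ramp:

$$P_j=\mathbb E\,2^{-L}\sum_{\sigma_j\ne\sigma_j'}|\langle\sigma'|U|\sigma\rangle|^2=\tfrac14\mathbb E\|U^\dagger Z_jU-Z_j\|_2^2. \tag{2}$$

Here $\|\cdot\|_2$ is the normalized Hilbert–Schmidt norm. The infinite-temperature autocorrelation equals $1-2P_j$.

For an initial state $\psi$, the diagonal entropy is

$$S_d=-\sum_np_n\ln p_n,\qquad p_n=|\langle n|U|\psi\rangle|^2, \tag{3}$$

where $|n\rangle$ are the exact eigenstates of $H(1)$. At fixed $\Delta$ the spectrum is almost surely simple, since its discriminant is a nonzero polynomial in $h$. Let $S_A$ be the half-chain entanglement entropy of $U\psi$.

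We define $s_d$ and $s_{\rm ent}$ as the averages of $S_d/L$ and $2S_A/L$ over the disorder and over all eigenstates $\psi$ of $H(\frac12)$. When $\psi$ instead runs over the product states $|\sigma\rangle$, we write $s_d^{\rm prod}$.

### B. Normal Form with One Resonance

Let $\Lambda$ be an interval of $N\ge4$ sites with

$$10^{7N}\le W^{1/1000}. \tag{4}$$

Write its Hamiltonian as $H_h+V$, where $H_h$ contains the fields.

An operator has *charge* $a$ if it maps each $|\sigma\rangle$ to a multiple of $|\sigma+a\rangle$. An operator that conserves magnetization decomposes as $O=\sum_aO_a$, over $a\in\{0,\pm1\}^\Lambda$ with zero sum. Averaging over $z$ rotations gives $\|O_a\|\le\|O\|$. Also $[H_h,O_a]=(a\cdot h)O_a$.

Fix a nonzero charge $a$. Its *span* $\ell$ is the number of sites in the smallest interval containing its support. Put

$$u=a\cdot h,\qquad \gamma=\min_{a'\ne0,\pm a}|a'\cdot h|,\qquad R=\frac{\gamma}{10^3N3^N}.$$

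The following is a version of the Schrieffer–Wolff transformation [14].

**Lemma 1.** *For complex $h$, $|\Delta|<2$ and $|\lambda|<R$, there are analytic operators $K,F$ such that*

$$e^K(H_h+\lambda V)e^{-K}=H_h+F,\qquad \|K\|\le\frac{|\lambda|}{100R},\qquad\|F\|\le4N|\lambda|.$$

*The operator $F$ contains only the charges $0,\pm a$, and $F(\rho h,\rho\lambda)=\rho F(h,\lambda)$. For real parameters, $e^K$ is real orthogonal. The $\lambda^k$ coefficients of $K$ and $F$ are sums of terms, each built from $k$ bond operators that cover an interval and supported on that interval.*

*Proof.* Let $\Pi$ project onto the charges $0,\pm a$, and let $MO=\sum_{a'\ne0,\pm a}O_{a'}/(a'\cdot h)$. Then $\|\Pi\|\le3$ and $\|M\|\le3^N/\gamma$. Set $K=MX$ and $\varphi(z)=(e^z-1)/z$. The required identity holds if

$$X=(1-\Pi)B(X),\qquad F=\Pi B(X),\qquad B(X)=\lambda e^{\mathrm{ad}_K}V-(\varphi(\mathrm{ad}_K)-1)X.$$

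We have $\|V\|\le N$. On the ball $\|X\|\le8N|\lambda|$ we have $\|K\|\le0.008|\lambda|/R$. Hence $\|B\|\le1.1N|\lambda|$ there, and $B$ has Lipschitz constant below $1/10$.

The equation for $X$ is therefore a contraction. Iterating from $X=0$ gives analyticity, homogeneity and, for real parameters, a real antisymmetric $K$. The last claim holds because $\Pi$ and $M$ do not enlarge supports, while operators with disjoint supports commute. ∎

Thus $H_h+F$ couples only the pairs $\{\sigma,\sigma'=\sigma+a\}$. Up to a scalar, it acts on a pair as

$$\begin{pmatrix}0&g\\ g&D\end{pmatrix}. \tag{5}$$

Let $w$ be the change of $\sum_bS_b^zS_{b+1}^z$ from $\sigma$ to $\sigma'$. Then $w\in\frac12\mathbb Z$ and $|w|\le(\ell+1)/2$. A term of charge $a$ needs at least $\ell-1$ bonds. Cauchy's estimate and Schwarz's lemma therefore give, for $|\lambda|\le R/2$,

$$|D-u-\lambda\Delta w|\le16N|\lambda|^2/R,\qquad |g|\le4N|\lambda|^{\ell-1}R^{2-\ell}. \tag{6}$$

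We set $\lambda=1$ unless stated otherwise. Cauchy's estimate extends (6), up to a factor 2, to the first two $\Delta$ derivatives on $[\frac12,1]$. It also gives $\partial D/\partial u=1+O(N/\gamma)$ when $u$ is varied through one field in the support of $a$. For $\ell=2$ we have $g=\frac12+O(N/R)$. When $R\gg N$, it follows that $|g|$, $|g'|$ and $|g''|$ are bounded by

$$\bar g=1\quad(\ell=2),\qquad \bar g=8NR^{2-\ell}\quad(\ell\ge3).$$

Two nonzero charges $a'\ne\pm a$ have a nonzero integer $2\times2$ minor. Hence

$$\mathbb P(|a\cdot h|\le x,\ |a'\cdot h|\le x')\le xx'/W^2. \tag{7}$$

Let $G_a$ be the event that $\pm a$ minimizes $|a\cdot h|$ among nonzero charges and that $\gamma\ge W^{0.45}$. On $G=\bigcup_aG_a$ we always use the minimizing charge, and $R\ge W^{0.44}$. For that charge, (7) gives $\mathbb P(\gamma\le x)\le9^Nx^2/W^2$, so $\mathbb E\gamma^{-1}\le2\cdot3^N/W$. With (4), this yields

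$$\mathbb P(G^c)\le W^{-1.09},\qquad \mathbb E[R^{-3/2};G]\le W^{-1.2}. \tag{8}$$

Finally, put $\Gamma=W/100^N$. If $\gamma\ge\Gamma/2$, then $R\ge10^{-5N}W\ge W^{0.999}$. For each fixed $\sigma$, (7) also gives

$$\mathbb P(\text{some }\sigma'\text{ has }|u|\le2\ell\text{ and }\gamma<\Gamma)\le2N6^N\Gamma/W^2\le1/W. \tag{9}$$

### C. Reduction of the Chain to a Block

Let $T\le W^\alpha$ with $0\le\alpha\le3c_0\ln W$, and put $r=\lceil3\alpha\rceil+5$. Define

$$\Lambda=[j-3r-1,j+3r+1],\qquad\Lambda'=[j-2r,j+2r],$$

both intersected with the chain. Then (4) holds. Let $q$ denote the transition probability of the two-level system (5) over the ramp.

**Lemma 2.** *On $G$, the propagator $U$ is within $C/R$ in operator norm of a propagator $U'$ with the following structure.*

- *If $a_j=0$ or $\ell>r+1$, then $U'$ conserves $Z_j$.*
- *Otherwise $U'$ conserves the spins in $\Lambda'\setminus\operatorname{supp}a$. For each value of these spins, it is a tensor product of unitaries acting left of $\Lambda'$, on $\operatorname{supp}a$, and right of $\Lambda'$. The middle factor mixes only the resonant pair, and does so through (5) with entries changed by at most $W^{-\alpha-2}$.*

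*Consequently,*

$$\tfrac12\tilde P-W^{-1.05}\le P_j\le2\tilde P+W^{-1.05},\qquad \tilde P=2^{-N}\sum_{\sigma_j\ne\sigma_j'}\mathbb E[q;G_{\sigma'-\sigma}], \tag{10}$$

*where the sum runs over configurations on $\Lambda$ with equal magnetization.*

*Proof.* Pass to the frame $e^{K(\Delta(t))}$. The endpoint rotations differ from the identity by $O(1/R)$. The extra generator $i(\partial_te^K)e^{-K}$ has integrated norm $O(1/R)$, because $\|\partial_\Delta K\|\le C/R$ and $\Delta$ is monotone. We drop both.

Truncate $F$ and the rotated boundary bonds of $\Lambda$ at order $\lambda^r$. This changes the generator by at most $CNR^{-r}\le W^{-\alpha-2}$, and the propagator by at most $W^{-2}\le1/R$. Call the result $U'$.

The truncated boundary bonds do not reach $\Lambda'$. Spins in $\Lambda'$ can therefore flip only through terms of $F$ with charge $\pm a$. These terms are absent if $\ell>r+1$, and they do not flip spin $j$ if $a_j=0$.

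In the remaining case, $\operatorname{supp}a\subset[j-r,j+r]$. Every term whose interval meets $\operatorname{supp}a$ then lies in $\Lambda'$. Every other term lies on one side of $j$ and is diagonal on $\Lambda'$. This proves the product structure.

In both cases $Z_j$ evolves under $U'$ exactly as it does in the isolated, truncated block. Thus, for each $h\in G$, the square roots of the two flip probabilities differ by at most $C/R$. Squaring and using (8) gives (10). ∎

### D. Two-Level Estimates

*Large detuning.* On a time interval where $D\ne0$, diagonalize (5) by a rotation through $\theta=\frac12\arctan(2g/D)$. The propagator is then within $2\sup|\theta|+\int|d\theta|$ of a diagonal matrix. On $G_a$, if $|u|>2\ell$, then $|D|\ge|u|/2$ and $|D'|\le\ell$. Therefore

$$q+\sup\theta^2\le C\bar g^2/u^2\qquad(|u|>2\ell). \tag{11}$$

*Small detuning.* Vary one field so that $u$ runs over $[-2\ell,2\ell]$. If $\gamma\ge\Gamma$ somewhere on this segment, then $\gamma\ge\Gamma/2$ on all of it, and we may evaluate $\bar g$ at $R=W^{0.999}$. We claim that for $\bar g\le\eta\le1$,

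$$\int_{-2\ell}^{2\ell}q\,du\le C\bar g\left[\frac\ell\eta+\eta T\ln\left(2+\frac\ell\eta\right)\right]. \tag{12}$$

To see this, let $(\psi_1,\psi_2)$ be the amplitudes, with $q(t)=|\psi_2|^2$ and $z=\psi_1\bar\psi_2$. Then $|z|\le\frac12$ and

$$\dot q=2g\operatorname{Im}z,\qquad (iD-\eta)z=\dot z-\eta z-ig(1-2q).$$

Put $\phi=g/(iD-\eta)$. Integration by parts gives

$$q(T)\le|\phi(T)|+\int|\dot\phi|\,dt+(\eta+2\bar g)\int|\phi|\,dt.$$

Here $|\dot\phi|\le\bar g\dot\Delta\,(|D+i\eta|^{-1}+\ell|D+i\eta|^{-2})$. Integrating over $u$ at fixed $t$, with $\partial_uD\ge\frac12$, proves (12).

*A single crossing.* We need the Landau–Zener formula uniformly in the size of the gap.

**Lemma 3.** *Let $f$ be regular. Suppose that $D$ vanishes at $\Delta_*=f(s_*)$, lying in a fixed compact subset of $(\frac12,1)$. Suppose also that $|w|\ge\frac12$ and that $|D'-w|,|D''|,|g|,|g'|,|g''|\le\delta$. Put $g_*=g(\Delta_*)$ and $\kappa=g_*^2T/|w|$. Then, uniformly as $\delta\to0$ and $T\to\infty$,*

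$$q=1-e^{-2\pi\kappa/f'(s_*)}+o(1).$$

*Proof.* Rescaling time, and conjugating if $w<0$, reduces the problem to $w=1$. It suffices to treat sequences along which $s_*$ converges and $\kappa$ converges in $[0,\infty]$.

Suppose first that $\kappa\to\infty$. The gap $\mathcal E$ of the matrix $\mathsf h$ in (5) is at least $c(|s-s_*|+|g_*|)$. The adiabatic theorem [15, Theorem 3] bounds the nonadiabatic amplitude by

$$\frac CT\left[\sum_{s=0,1}\frac{\|\partial_s\mathsf h\|}{\mathcal E^2}+\int_0^1\left(\frac{\|\partial_s^2\mathsf h\|}{\mathcal E^2}+\frac{\|\partial_s\mathsf h\|^2}{\mathcal E^3}\right)ds\right]\le\frac C\kappa.$$

At the endpoints the eigenvectors are within $O(\delta)$ of $|\sigma\rangle$ and $|\sigma'\rangle$, in opposite orders. Hence $q\to1$.

Suppose next that $\kappa$ is bounded, and write $t=Ts_*+\sqrt T\tau$. On $|\tau|\le B$, the rescaled entries converge uniformly to $\pm\sqrt\kappa$ and $f'(s_*)\tau$.

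Outside this window, write $g/D=g_*/D+(g-g_*)/D$. The first term is monotone on each side and is $O(1/B)$. The second is the ratio of the averages of $g'$ and $D'$ between $\Delta_*$ and $\Delta$, so it and its derivative are $O(\delta)$. The evolution outside the window is therefore diagonal up to $O(1/B+\delta)$.

The same estimate holds for the exactly linear model, whose transition probability is $1-e^{-2\pi\kappa/f'(s_*)}$ [16]. Letting $B\to\infty$ completes the proof. ∎

## IV. Results

### A. Spectral Signatures of Many-Body Resonances

A lower bound on memory loss requires many crossings that are actually avoided. The difficulty is cancellation between different orders of the spin exchanges. We identify a family for which the sum can be done exactly.

Divide $I=[j,j+\ell-1]\subset\Lambda$, with $\ell\ge3$, into $k$ consecutive segments of at least two sites each. Suppose that the two end spins of every segment are antiparallel in $\sigma$, and exchange them in every segment to obtain $\sigma'$. We call $(\sigma,\sigma')$ a *string pair*. The $k-1$ bonds between segments are its *junctions*.

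Inside each segment, one unit of magnetization crosses every bond in a prescribed direction. For fields $y$, let $\omega_b=\pm(y_{b+1}-y_b)$ be the energy of this exchange, and put $\omega_b=0$ on junctions. For an interior site $i$ of $I$, let $\Omega_i=\sum_{b=j}^{i-1}\omega_b$. This equals $a'\cdot y$ for a charge $a'\ne0,\pm a$.

**Lemma 4.** *If $a\cdot y=0$ and $\gamma(y)>0$, the coefficient of $\lambda^{\ell-1}$ in $g$ is*

$$g_{\ell-1}=\pm\frac{2^{k-\ell}\Delta^{k-1}}{\prod_{i=j+1}^{j+\ell-2}\Omega_i}. \tag{13}$$

*Proof.* A contributing term uses each bond of $I$ exactly once. Charges add, so it must use the prescribed exchange on each segment bond and the Ising term on each junction. Give these $\ell-1$ operators formal coefficients $\lambda_b$ with $\lambda_b^2=0$, and discard all other couplings. Call their sum $V_I$.

Then $g=g_{\ell-1}\prod_b\lambda_b$. Only junctions contribute to diagonal terms, and junctions alone give $K=0$. Hence $F_{\sigma\sigma}=\langle\sigma|V_I|\sigma\rangle$. With $\psi=e^{-K}|\sigma\rangle$ and $E$ the field energy of $\sigma$, Lemma 1 gives

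$$(H_y-E+V_I-F_{\sigma\sigma})\psi=g|\sigma'\rangle. \tag{14}$$

For a set $B$ of bonds, the coefficient of $\prod_{b\in B}\lambda_b$ in $\psi$ is $\psi_B|\tau_B\rangle$. Here $\tau_B$ results from the exchanges in $B$, and $\psi_B=0$ if $\tau_B$ is not a configuration. Also $\psi_\emptyset=1$, and $\psi_B=0$ if $B$ is nonempty and contains only junctions.

Write $\omega(B)=\sum_{b\in B}\omega_b$. Equation (14) says that

$$\omega(B)\psi_B+\sum_{b\in B}m_b\psi_{B\setminus b}$$

equals $g_{\ell-1}$ when $B$ contains all the bonds, and vanishes for other allowed $B$. For an exchange, $m_b=\frac12$. For a junction, $m_b=-2\Delta\langle\sigma|S_b^zS_{b+1}^z|\sigma\rangle=\pm\Delta/2$ if exactly one neighboring bond belongs to $B$, and $m_b=0$ otherwise.

Iteration gives a sum over the allowed orderings of the bonds:

$$g_{\ell-1}=(-1)^\ell\sum_{\rm orderings}\frac{\prod_bm_b}{\prod_{p=1}^{\ell-2}\omega(B_p)}, \tag{15}$$

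where $B_p$ contains the first $p$ bonds. An ordering of nonzero weight begins and ends with an exchange. Hence $\tau_{B_p}\ne\sigma,\sigma'$, and its denominators do not vanish.

Put $o_i=1$ if bond $i-1$ precedes bond $i$, and $o_i=-1$ otherwise. For fixed signs $o$ and variables with $\sum_b\omega_b=0$, we have the rational identity

$$\sum_{\text{orderings with signs }o}\ \prod_p\frac1{\omega(B_p)}=\prod_i\frac{o_i}{\Omega_i}. \tag{16}$$

To prove it, take $o_i\Omega_i>0$, fix one $t_b$, and integrate

$$e^{\sum_b\omega_bt_b}=e^{-\sum_i\Omega_i(t_i-t_{i-1})}$$

over the cone $o_i(t_i-t_{i-1})>0$. Direct integration gives the right side of (16). Splitting the cone according to the total order of the $t_b$ gives the left side. This is the familiar equivalence of time-ordered and Feynman perturbation theory on a tree; see, for example, Ref. [17].

At a site strictly inside a segment, the spin $\sigma_i$ forces the value of $o_i$. At the two sites of a junction, a nonzero weight requires equal signs, and both choices have the same weight. All $2^{k-1}$ allowed sign patterns therefore contribute equally to (15). Each has weight $\pm2^{-(\ell-k)}(\Delta/2)^{k-1}$, with a common sign. Their sum is (13). ∎

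When $\ell$ is of order $\ln W$, our estimates do not ensure that the leading term dominates. We use analyticity to show that higher orders cannot cancel it too often.

Call a string pair *good* if $w\ne0$, $G_a$ holds with $\gamma\ge\Gamma$, and $D$ has a zero $\Delta_*\in[0.65,0.85]$ at which

$$(24N^3)^{-\ell}\le|g_*|\,W^{\ell-2}\le4N\,10^{5N\ell}. \tag{17}$$

**Proposition 5.** *Let $\ell\ge3$, $[j,j+\ell]\subset\Lambda$ and $\mu=(1+\sqrt3)/2$. Then*

$$2^{-N}\,\mathbb E\,\#\{\text{good pairs on }I\}\ge\frac{c\mu^\ell}{\ell W}. \tag{18}$$

*For every regular ramp there is a duration $T_\ell\le W^{3\ell}$, with $|\ln(T_\ell/W^{2\ell-4})|\le CN\ell$, at which*

$$2^{-N}\,\mathbb E\,\#\{\text{good pairs on }I\text{ with }c\le q\le1-c\}\ge\frac{c\mu^\ell}{N\ell^2W}. \tag{19}$$

*Proof. Counting.* A partition into $k$ segments is compatible with a fraction $2^{-k}$ of the configurations. The sum $\nu_\ell$ of these fractions has generating function $[1-x^2/(2-2x)]^{-1}$. Thus $\nu_2=\nu_3=\frac12$ and $\nu_\ell=\nu_{\ell-1}+\frac12\nu_{\ell-2}$, which gives $\nu_\ell\ge\frac12\mu^{\ell-3}$.

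Flipping spin $j+\ell$ changes $w$ by $\pm1$, so at least half of the string pairs have $w\ne0$. For (18), it remains to show that each such pair is good with probability at least $c/(\ell W)$.

*Coordinates.* Let $h'$ denote the fields other than $h_j$. Write $h=y+ua_je_j$, where $y=y(h')$ satisfies $a\cdot y=0$. The change of variables $h\mapsto(h',u)$ preserves volume.

The variable $y_j$ has a symmetric unimodal density supported in $[-\ell W,\ell W]$. Hence $\mathbb P(|y_j|\le W/2)\ge1/(2\ell)$. For $a'\ne0,\pm a$, the quantity $a'\cdot y$ is a nonzero integer combination of $h'$. Hence $\mathbb P(\gamma(y)<4\Gamma)\le4(0.03)^N$. The set

$$Y=\{h':|y_j|\le W/2,\ \gamma(y)\ge4\Gamma\}$$

therefore has probability at least $1/(4\ell)$. Fix $h'\in Y$ and $u=-w\Delta_0$, with $\Delta_0\in[0.7,0.8]$.

*Analytic continuation.* Apply Lemma 1 with fields $y+\lambda ua_je_j$ and coupling $\lambda$, for $|\lambda|\le R_1=10^{-7N}W$. On this disk $\gamma\ge3\Gamma$. By (6),

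$$|D/\lambda-w(\Delta-\Delta_0)|\le16N\,100^{-N}<|w|/20.$$

Rouché's theorem gives a unique root $\Delta_*(\lambda)$ within $1/20$ of $\Delta_0$. It is analytic in $\lambda$ and real for real $\lambda$.

Let $\Phi(\lambda)=\lambda^{1-\ell}g$, evaluated at this root. By (6), $\Phi$ is analytic and $|\Phi|\le4N(10^{5N}/W)^{\ell-2}$. Since $|\Omega_i|\le\ell W$, Lemma 4 gives $|\Phi(0)|\ge\frac12(2\ell W)^{2-\ell}$. Thus $|\Phi/\Phi(0)|\le W^{\ell/100}$.

Let $Q$ be the Taylor polynomial of $\Phi/\Phi(0)$ through degree $\ell$. On $|\lambda|\le2$, its error is at most

$$2W^{\ell/100}(2/R_1)^{\ell+1}\le W^{-\ell/2}.$$

Write $Q(\rho)=\prod_i(1-\rho/z_i)$. At least half of the interval $[1,1+1/N]$ lies at distance at least $d=1/(4\ell N)$ from every root. There each factor has modulus at least $d/(d+2)\ge d/3$. For these $\rho$,

$$|\Phi(\rho)|\ge\tfrac12|\Phi(0)|(12\ell N)^{-\ell}\ge(24N^3)^{-\ell}W^{2-\ell}.$$

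*Return to physical fields.* By homogeneity, the fields $h=y/\rho+ua_je_j$ at coupling 1 have their crossing at $\Delta_*(\rho)$, with $g_*=\rho^{\ell-2}\Phi(\rho)$. These fields lie in $[-W,W]^\Lambda$ and satisfy $\gamma\ge\Gamma>|u|$. The upper bound in (17) follows from (6), so the pair is good.

By Fubini's theorem, one value of $\rho$ works for at least half of the chosen $(h',u)$. The map $(h',u)\mapsto(h'/\rho,u)$ multiplies volume by $\rho^{1-N}\ge1/e$. The range of $u$ has length at least $1/20$. This gives probability at least $c/(\ell W)$ and proves (18).

*Choice of $T_\ell$.* By (17), $\ln(g_*^2/|w|)$ lies within $CN\ell$ of $(4-2\ell)\ln W$. Some interval of unit length therefore carries a fraction $c/(N\ell)$ of the expectation in (18). Choose $T_\ell$ so that $1\le\kappa\le e$ on this interval. Then $W\le T_\ell\le W^{3\ell}$ by (4) and (17), and Lemma 3 gives (19). ∎

### B. Ramp-Driven Loss of Memory

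**Theorem 1.** *Let $T=W^\alpha$ with $0\le\alpha\le c_0\ln W$, and let $j$ be any site.*

*(a) For every $L$ and every ramp, $P_j\le Ce^{0.35\alpha}/W$.*

*(b) For every regular ramp, if $\alpha\ge7$ and $L\ge\alpha+1$, then $P_j\ge ce^{0.15\alpha}/W$.*

*(c) If $\Delta$ is held constant, then $P_j\le C/W$ for every $L$.*

*Proof.* By (10), it suffices to bound $\tilde P$.

(a) For each $\sigma$, at most $\ell2^\ell$ partners of span $\ell$ flip spin $j$. Conditional on the other fields, $u$ has density at most $1/(2W)$. By (11), the region $|u|>2\ell$ contributes at most

$$\frac CW\sum_\ell\ell2^\ell\bar g^2\le\frac CW,$$

where $\bar g$ is evaluated at $R=W^{0.44}$. By (9), the region $|u|\le2\ell$ with $\gamma<\Gamma$ contributes at most $1/W$.

In the remaining region, put $\ell_0=2+(1+\alpha/2)/0.999$. For $\ell>\ell_0$ we have $\bar g\sqrt T\le8N/W$. Equation (12) with $\eta=T^{-1/2}$ then gives $\int q\,du\le W^{-0.9}$. These spans contribute at most $2^NW^{-1.9}$.

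For $\ell\le\ell_0$ we use $q\le1$, and obtain at most $C\ell_0^22^{\ell_0}/W$. Since $(\ln2)/1.998<0.35$, this proves (a).

(b) Take $\ell=\lfloor\alpha/2.02\rfloor\ge3$. After reflecting the chain if necessary, $[j,j+\ell]\subset\Lambda$. By (17), every good pair has

$$\kappa\ge W^{\alpha+4-2\ell}(24N^3)^{-2\ell}/\ell\ge W^3.$$

Lemma 3 gives $q\ge\frac12$ for these pairs, and each of them flips spin $j$. Hence $\tilde P\ge c\mu^\ell/(\ell W)$ by (18). Since $(\ln\mu)/2.02>0.15$, this proves (b).

(c) At constant $\Delta$ we have $q\le\min(1,4g^2/D^2)$. In the last region of part (a), this gives $\int q\,du\le C\bar g$. The claim follows from $\sum_\ell\ell2^\ell\bar g\le C$. ∎

The theorem determines the time scale of memory loss up to a constant in the exponent. Fix a regular ramp and $0<\beta<0.15c_0$, and let $L\ge\ln W$. The first duration $T_\beta$ at which $P_j$ reaches $W^{-1+\beta}$ satisfies

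$$\left(\frac\beta{0.35}-o(1)\right)\ln^2W\le\ln T_\beta\le\left(\frac\beta{0.15}+o(1)\right)\ln^2W.$$

At that time the undriven chain still has $P_j\le C/W$.

### C. Ramp-Driven Entropy Dynamics

**Theorem 2.** *Let $L$ be even, $4\le L\le c_0\ln W$, and let the ramp be regular.*

*(a) For $0\le T\le W$, including the sudden quench, $s_d,s_{\rm ent}\le C/W$.*

*(b) For each $3\le\ell\le L-1$, there is a duration $T_\ell=W^{2\ell-4}e^{O(L\ell)}$ at which*

$$s_d,\ s_{\rm ent}\ge\frac{c\mu^\ell}{L^4W}.$$

*(c) Fix $L$ and $\alpha>0$, put $T=W^\alpha$, and let $W\to\infty$. If $\alpha$ is not an even integer, then $Ws_d\to0$. If $\alpha\in\{2,4,\dots,2L-6\}$, then $\liminf Ws_d>0$.*

*Proof.* Take $\Lambda$ to be the whole chain. The event $G^c$ contributes $o(1/W)$ to either density. On $G$, the exact eigenstates are $e^{-K}$ times the eigenvectors of $H_h+F$. No truncation is needed, so the first step of Lemma 2 applies for every $T$.

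The final state is therefore within $C/R$ of a vector with at most two components, both in the final eigenbasis and in the spin basis. Let $\epsilon$ be the smaller of the two weights in the basis considered. The binary entropy obeys $\mathsf H_2(x)\le Cx^{3/4}$, and the weight outside the two components is $O(R^{-2})$. The Shannon entropy in that basis is thus at most

$$C\epsilon^{3/4}+CLR^{-3/2}. \tag{20}$$

In the final eigenbasis this bounds $S_d$. In the spin basis it bounds $S_A$. By (8), the second term contributes $o(1/W)$ to the densities. In either basis,

$$\epsilon\le C\left[\min(q,1-q)+\theta(0)^2+\theta(T)^2\right],\qquad|\theta|\le\min(\pi/4,|g/D|).$$

(a) Each $\sigma$ has at most $L2^\ell$ partners of span $\ell$. The region $|u|>2\ell$ contributes at most $CL/W$ to the mean of (20), by (11) and the integrability of $|u|^{-3/2}$. The event in (9) and the pairs with $\ell=2$, $|u|\le4$ also contribute at most $CL/W$.

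For the other pairs, (12) with $\eta=W^{-1/2}$ gives $\int q\,du\le W^{-0.49}$. Also $\int\theta^2du\le C\bar g$ at both endpoints. Hölder's inequality gives $\int\epsilon^{3/4}du\le W^{-1/3}$. These pairs contribute at most $C2^LW^{-4/3}$. Dividing by $L$ proves (a).

(b) Put $j=\min(L/2,L-\ell)$, so that $I$ straddles the central cut. For a pair counted in (19), one initial eigenstate is within $O(N/R)$ of $|\sigma\rangle$. Up to an error $O(N/R)$, it evolves into a superposition of $|\sigma\rangle$ and $|\sigma'\rangle$ with weights $1-q$ and $q$.

These configurations are close to distinct final eigenstates, and they differ in both halves of the chain. The largest $p_n$ and the largest Schmidt weight are therefore bounded away from 1. Both entropies are at least $c$, and (19) proves (b).

(c) At fixed $L$ and $T=W^{2\ell-4}$, (17) keeps $\kappa$ in a compact subset of $(0,\infty)$ for every good pair. Lemma 3, (18) and the argument for (b) give the positive lower limit.

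Now suppose that $\alpha$ is not an even integer. For each pair, use the variables $x=h'/W$ and $u$. Then $W\,\mathbb E[\epsilon^{3/4};G_a]$ is a constant times an integral over $x\in[-1,1]^{L-1}$ and $u\in\mathbb R$. By (11), the integrand is at most a constant times $\min(1,|u|^{-3/2})$. It suffices to show that $\epsilon\to0$ almost everywhere, in the final eigenbasis.

For almost every $(x,u)$, homogeneity and Lemma 1 make $D$ and $g$ analytic in $1/W$ near zero. Apart from a null set, there are three cases.

1. If $\ell=2$, the gap stays bounded below, and the adiabatic theorem gives $\epsilon\to0$.
2. If $\ell\ge3$ and $u+\Delta w$ has no zero on $[\frac12,1]$, then $\theta$ and its total variation tend to zero.
3. If $\ell\ge3$ and there is a simple interior zero, then $g_*$ is analytic in $1/W$. It either vanishes identically or is asymptotic to a nonzero multiple of $W^{-m}$ for an integer $m$. Since $\alpha\ne2m$, $\kappa$ tends to $0$ or $\infty$. Lemma 3 gives $q\to0$ or $q\to1$.

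In every case $\epsilon\to0$, and dominated convergence completes the proof. ∎

For the sizes $L=10$, $12$ and $14$ of Ref. [1], the curve $s_d(T)$ thus has at least 7, 9 and 11 peaks at sufficiently strong disorder. For larger $L$, part (b) with $\ell=L-1$ exceeds the bound for all fast ramps by a factor exponential in $L$.

### D. Finite-Size Scaling and Protocol Robustness

Theorem 1 is uniform in $L$, whereas Theorem 2 needs control of the exact eigenstates. For product initial states, an uncertainty relation removes this need.

**Theorem 3.** *Let the ramp be regular and $3\le\ell\le c_0\ln W$. There is a duration $T_\ell=W^{2\ell-4}e^{O(\ell^2)}$, independent of $L$, such that for every $L\ge70\ell$,*

$$s_d^{\rm prod}\ge\frac{c\mu^\ell}{\ell^4W}.$$

*Proof.* Use the blocks of Sec. III C with $\alpha=3\ell$, so that $N=54\ell+33$. Place $\lfloor L/N\rfloor$ disjoint full blocks in the chain. Their fields have the same distribution, so (19) holds in all of them with the same $T_\ell$.

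The average of $S_d$ over $\sigma$ equals the average over $n$ of the spin-basis Shannon entropy $\mathsf H(\sigma)_{\phi}$ of $\phi=U^\dagger|n\rangle$. Indeed, both are the same double sum.

For every $\tau$, $\phi$ is an eigenvector of $\mathcal U=U^\dagger e^{-i\tau H(1)}U$. Apply the chain rule from the left to $\phi$, and from the right to $\mathcal U\phi$:

$$2\mathsf H(\sigma)_\phi\ge\sum_{\rm blocks}\left[\mathsf H(\sigma_{\Lambda'}|\sigma_{<\Lambda'})_\phi+\mathsf H(\sigma_{\Lambda'}|\sigma_{>\Lambda'})_{\mathcal U\phi}\right]. \tag{21}$$

Every bracket is nonnegative. Take $0\le\tau\le100$, and consider a block that contains a pair counted in (19).

In its bracket, replace the three factors of $\mathcal U$ by their approximations from Lemma 2. The continuity bound of Ref. [18] states that a change $\delta$ in trace norm changes a conditional entropy by at most $4\delta\ln d+2\mathsf H_2(\delta)$, where $d$ is the dimension of the first system. Here $d\le2^N$ and $\delta\le CW^{-0.999}$, so the replacement costs at most $W^{-0.9}$.

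Next, condition on the pair or singleton to which $\sigma_{\Lambda'}$ belongs. This can only lower the two entropies, and the approximate $\mathcal U$ conserves this label. On a pair, it acts as a product of unitaries on the left system $\mathsf L$, one qubit, and the right system $\mathsf R$.

The tripartite uncertainty relation [19] states that, for two measurement bases $\mathsf Z,\mathsf X$ of the qubit,

$$\mathsf H(\mathsf Z|\mathsf L)+\mathsf H(\mathsf X|\mathsf R)\ge-\ln\max_{x,z}|\langle x|z\rangle|^2.$$

Measuring $\mathsf L$ and $\mathsf R$ can only increase the left side. The conditioned bracket is therefore at least $p(1-p)$, where $p$ is the flip probability of the qubit unitary.

For a good pair, $g=o(1)$ and $|D(1)|\ge1/15$. Hence

$$p=4q(1-q)\sin^2(D(1)\tau/2)+o(1),\qquad p(1-p)\ge q(1-q)\sin^2(D(1)\tau)-o(1).$$

For the pairs counted in (19), the average of this bound over $\tau\in[0,100]$ is at least $c$.

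Averaging over $n$ makes $\sigma_{\Lambda'}$ uniform. The bracket in (21) thus has average at least $c2^{-N}$ times the number of these pairs. The error $W^{-0.9}$ is absorbed, because $2^{-N}\ge W^{-0.001}$. Taking the disorder average with (19) and summing over the blocks proves the theorem. ∎

At $\ell=\lfloor c_0\ln W\rfloor$, the bound is at least $W^{-1+c}$ in the thermodynamic limit. For comparison, subadditivity and concavity give $s_d^{\rm prod}\le\mathsf H_2(\xi)$ for a sudden quench, where $\xi$ is the mean of $(1-|\langle n|Z_j|n\rangle|)/2$. If $\xi\le W^{-1+o(1)}$, as expected deep in an MBL phase, the slow ramp exceeds the quench by a power of $W$. We do not prove this condition on $\xi$, and Theorem 3 does not use it.

The ramp shape enters these bounds only through constants. The exponent bounds in Theorem 1 and the peak exponents in Theorem 2 are the same for linear, quadratic, exponential and all other regular ramps.

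## V. Conclusion

At strong disorder, the XXZ chain retains local memory under interaction ramps of duration up to $\exp(c_0\ln^2W)$, at every system size. In this regime we have therefore proved the persistence of localized dynamics that Ref. [1] observed for short chains. The trend with ramp speed reported there does not continue to very slow ramps. The loss of memory grows between two powers of the duration, each with exponent of order $1/\ln W$. In finite chains, the diagonal entropy passes through a sequence of peaks that can greatly exceed its quench value.

The results have four limitations.

- The disorder threshold is very large and has not been optimized, so the theorems do not cover the value $W=3.72$ used in Ref. [1].
- We average over initial states instead of selecting one mid-spectrum eigenstate, and the entropy bounds for initial eigenstates require $L\le c_0\ln W$.
- The constants $0.15$ and $0.35$ do not match.
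- The proofs stop while resonances are still dilute. They do not decide whether still slower ramps erase memory completely, as the arguments of Refs. [9,10] suggest.

## Data Availability

This work is analytical. No data were generated.

## References

[1] N. Kumari and V. Ashokan, arXiv:2606.04926.

[2] P. Weinberg and M. Bukov, SciPost Phys. **2**, 003 (2017).

[3] D. M. Basko, I. L. Aleiner and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006).

[4] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[5] *A Proof of Many-Body Localization from the Limited Level Attraction Assumption*, arXiv:2612.37679; *Many-Body Localization in One-Dimensional Spin Chains*, arXiv:2612.43760.

[6] W. De Roeck, F. Huveneers, B. Meeus and O. A. Prośniak, arXiv:2308.08462.

[7] B. T. McDonough, M. Lemm and A. Lucas, arXiv:2510.11831.

[8] V. Khemani, R. Nandkishore and S. L. Sondhi, Nat. Phys. **11**, 560 (2015).

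[9] D. A. Abanin, W. De Roeck and F. Huveneers, Ann. Phys. **372**, 1 (2016).

[10] S. Gopalakrishnan, M. Knap and E. Demler, Phys. Rev. B **94**, 094201 (2016).

[11] E. Mozgunov, *Slow Drive of Many-Body Localized Systems*, Ph.D. thesis, Caltech (2017).

[12] R. Banerjee, S. Khamnei, A. Polkovnikov and S. Morawetz, arXiv:2602.22317.

[13] W. De Roeck, A. Elgart and M. Fraas, Invent. Math. **235**, 489 (2024).

[14] S. Bravyi, D. P. DiVincenzo and D. Loss, Ann. Phys. **326**, 2793 (2011).

[15] S. Jansen, M.-B. Ruskai and R. Seiler, J. Math. Phys. **48**, 102111 (2007).

[16] C. Zener, Proc. R. Soc. A **137**, 696 (1932).

[17] N. Arkani-Hamed, P. Benincasa and A. Postnikov, arXiv:1709.02813.

[18] R. Alicki and M. Fannes, J. Phys. A **37**, L55 (2004).

[19] M. Berta, M. Christandl, R. Colbeck, J. M. Renes and R. Renner, Nat. Phys. **6**, 659 (2010).
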